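# Loop Hodge structures and harmonic bundles: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniel's theorem identifies harmonic bundles on a complex manifold with variations of loop Hodge structures. We give a short proof from two orthogonality relations and one quadratic identity. We also show, by a rank-one example, that the theorem is false if its original definitions are taken literally. Our proof gives the sharp corrected statement in two forms. With the original morphisms, the equivalence holds exactly for the variations that have a Weil operator. It holds for all variations if morphisms need only be defined on a canonical dense subbundle.

## 1. Definitions and results

References to [D] follow the arXiv version. Hermitian forms are linear in the first variable, and $X$ is any complex manifold.

### Harmonic bundles

A connection $D$ on a finite-rank Hermitian bundle $(E,h)$ over $X$ is uniquely of the form
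$$D=\nabla+\theta+\theta^*,$$
where $\nabla=\partial+\bar\partial$ is a metric connection and $\theta$ is an $\operatorname{End}E$-valued $(1,0)$-form. Put
$$D'=\partial+\theta^*,\qquad D''=\bar\partial+\theta .$$
The triple $(E,h,D)$ is a *harmonic bundle* if $D^2=0$ and $(D'')^2=0$. Morphisms are the isometric isomorphisms that preserve $D$.

### Loop Hodge structures

A *Krein space* is a complex vector space $K$ with a Hermitian form $B$ that admits a *fundamental symmetry*: a linear involution $J$ such that $(u,v)_J=B(Ju,v)$ is a Hilbert inner product. The symbol $\perp$ always refers to $B$. We use three standard facts.

* Two Hilbert norms for which all the functionals $B(\cdot,v)$ are continuous are equivalent, by the closed graph theorem. So the topology of $K$ does not depend on $J$.
* A subspace $M$ with $M^\perp=0$ is dense, since its Hilbert orthogonal is $J(M^\perp)$.
* If a closed subspace $W$ is itself a Krein space, then $K=W\oplus W^\perp$. Indeed, by the first fact, its own norm is equivalent to the induced one. By Riesz's theorem, each $B(\cdot,v)|_W$ then equals $B(\cdot,w)|_W$ for a unique $w\in W$.

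Following [D], a *loop Hodge structure* $(K,B,T,W)$ consists of a Krein space, a bounded invertible operator $T$ with $B(Tu,Tv)=-B(u,v)$, and a closed Krein subspace $W$. Writing $W^n=T^nW$, one requires
$$W^1\subset W,\qquad \bigcap_n W^n=0,\qquad \overline{\bigcup_n W^n}=K,$$
and that $B$ be positive definite on
$$E=W\cap (W^1)^\perp .$$
As in [D], $E$ is assumed finite-dimensional. We put $h=B|_E$.

A *variation* is a smooth Hilbert bundle $K\to X$ with data $(B,T,W)$, locally isomorphic to a constant loop Hodge structure, together with a flat connection $\mathbb D$. One requires that $B$ and $T$ be parallel and that
$$\mathbb D^{0,1}W\subset \mathcal A^{0,1}(W),\qquad \mathbb D W\subset \mathcal A^1(W^{-1}).\tag{1}$$
As usual, a connection is locally $d$ plus a smooth one-form with values in bounded operators. Morphisms are the bundle isomorphisms that preserve $B,T,W,\mathbb D$.

### The standard model

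Given $(E,h,D)$, equip the bundle of Laurent polynomials $E[t,t^{-1}]$ with
$$B\Big(\sum t^ne_n,\sum t^ne'_n\Big)=\sum(-1)^nh(e_n,e'_n),\qquad T=t,\qquad W=E[t],$$
and with the connection
$$\widehat D=\nabla+t^{-1}\theta+t\theta^* .$$
Let $F(E,h,D)$ be its fibrewise completion $L^2(S^1,E)$ for the norm $\big(\sum|e_n|^2\big)^{1/2}$.

The main theorem of [D] (Theorem 1, restated as Theorem 1.22) says that $F$ is an equivalence from harmonic bundles to variations. Its proof relies on the assertion [D, Proposition 1.6] that every loop Hodge structure is isomorphic to a standard one. Section 3 disproves both statements in this literal form. Two definitions let us say exactly what is true.

* A *Weil operator* is a fundamental symmetry $J$ with $JT=-TJ$ and $JW=W$. A variation is *regular* if each fibre has one. No continuity in the base point is required.
* The *finite vectors* are the elements of the algebraic sum $K^{\rm fin}=\sum_nT^nE$. A smooth section of $K^{\rm fin}$ is locally a finite sum $\sum T^ne_n$, with $e_n$ smooth sections of $E$.

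**Theorem.** *Let $X$ be a complex manifold.*

**(a)** *Every variation $K$ determines a harmonic bundle $G(K)=(E,h,D)$. The map*
$$\Phi:E[t,t^{-1}]\longrightarrow K,\qquad \sum t^ne_n\longmapsto\sum T^ne_n,$$
*is injective, has fibrewise dense image $K^{\rm fin}$, and respects $B$, $T$, $W$ and the connections.*

**(b)** *$F$ and $G$ are quasi-inverse equivalences between harmonic bundles and regular variations. A variation that is not regular is not isomorphic to any $F(E,h,D)$.*

**(c)** *$F$ and $G$ are quasi-inverse equivalences between harmonic bundles and all variations, if the morphisms are taken to be the structure-preserving isomorphisms of the bundles of finite vectors.*

Part (b) is Daniel's equivalence, with his functor and his morphisms, on the largest class of variations for which it holds.

### Previous work and what is new

The only earlier proof I know is Daniel's. It identifies $K$ with $L^2(S^1,E)$ and chooses an auxiliary connection. It then uses the theorem that the commutant of the shift is $L^\infty(S^1,\operatorname{End}E)$, expands the connection form in an infinite Fourier series, and eliminates all but three coefficients. Two lemmas on circles of flat connections finish the argument.

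The proof below differentiates sections of the finite-rank bundle $E$ directly. It needs no commutant theorem, measurable symbols, auxiliary connection or circle of connections. Both curvature lemmas are replaced by the single identity (5). The construction of $G$ does not use an $L^2$ model, which is why it applies to all variations. This simplification, the corrected statement and the counterexample are the contributions of this note.

The ingredients have classical sources.

* Lemma 1 adapts the wandering-subspace argument of [H] and [LP]. McEnnis [M] studied the complications that such arguments meet for indefinite forms.
* Lemma 2 is Griffiths's decomposition of the connection of a polarized variation of Hodge structure; see [S1, §4]. There is a counterpart for semi-infinite Hodge structures in [He, Theorem 2.19] and [I, §2].
* The pencil $D''+tD'$ comes from Deligne's $\lambda$-connections and Simpson's twistor description of harmonic bundles [S2, §3].
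* The model $E[t,t^{-1}]$ appears in [D, Appendix C]. There, the fact that a variation contains such a model is deduced from the proof of the main theorem.

No result from these sources is used below.

## 2. The proof

### Lemma 1 (one fibre)

*For any loop Hodge structure, $\Phi$ is injective, has dense image, preserves $B$ and $T$, and satisfies $\Phi^{-1}(W)=E[t]$. If there is a Weil operator, $\Phi$ extends to an isomorphism of loop Hodge structures $L^2(S^1,E)\to K$.*

*Proof.* Applying $T^n$ to $K=W\oplus W^\perp$ gives $K=W^n\oplus(W^n)^\perp$. In particular $W=E\oplus W^1$. By iteration we get orthogonal decompositions
$$W^p=T^pE\oplus\dots\oplus T^{q-1}E\oplus W^q\qquad(p<q).\tag{2}$$
Hence
$$B(T^me,T^ne')=(-1)^n\delta_{mn}\,h(e,e').\tag{3}$$
So $\Phi$ preserves $B$ and is injective, and clearly $\Phi t=T\Phi$. The space $T^nE$ lies in $W$ for $n\ge0$ and in $W^\perp$ for $n<0$, so $\Phi^{-1}(W)=E[t]$.

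Suppose $v\perp K^{\rm fin}$. The projection of $v$ to $W^p$ is orthogonal to $T^nE$ for every $n\ge p$. By (2), it lies in $\bigcap_qW^q=0$. Thus $v\perp W^p$ for all $p$, so $v=0$. This proves density.

A Weil operator $J$ preserves $B$, $W$ and $W^1$, and hence $E$. Since $B$ is positive on $E$ and negative on $\ker(J+1)$, we have $J=1$ on $E$. Therefore $J=(-1)^n$ on $T^nE$. By (3), $\Phi$ is an isometry from the $L^2$ norm to the $J$-norm, so it extends to a unitary map onto $K$. The extension preserves $B$ and $T$. It sends the nonnegative and negative halves of $L^2$ into $W$ and $W^\perp$, and hence onto them. ∎

### Lemma 2 (the connection)

*For any variation, there is a unique connection $D$ on $(E,h)$ with $\mathbb D\Phi=\Phi\widehat D$.*

*Proof.* By local triviality, (2) is a decomposition into smooth subbundles. Since $T$ is parallel, (1) gives $\mathbb D^{0,1}W^n\subset\mathcal A^{0,1}(W^n)$ and $\mathbb DW^n\subset\mathcal A^1(W^{n-1})$ for all $n$.

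Let $\xi$ be a $(1,0)$ vector field, and let $e,w_1,w_2$ be local sections of $E,W^1,W^2$. Differentiating $B(e,w_1)=0$ and $B(e,w_2)=0$ gives
$$B(\mathbb D_\xi e,w_1)=-B(e,\mathbb D_{\bar\xi}w_1)=0,\qquad B(\mathbb D_{\bar\xi}e,w_2)=-B(e,\mathbb D_\xi w_2)=0,$$
because $\mathbb D_{\bar\xi}w_1$ and $\mathbb D_\xi w_2$ lie in $W^1$. By (1) and (2),
$$\mathbb D_\xi e\in W^{-1}\cap(W^1)^\perp=T^{-1}E\oplus E,\qquad \mathbb D_{\bar\xi}e\in W\cap(W^2)^\perp=E\oplus TE .$$
We can therefore write, uniquely,
$$\mathbb De=T^{-1}\theta e+\nabla e+T\psi e.\tag{4}$$
By the Leibniz rule, $\nabla$ is a connection on $E$, and $\theta,\psi$ are $\operatorname{End}E$-valued forms of types $(1,0)$ and $(0,1)$.

Differentiating $B(e,e')=h(e,e')$ shows that $\nabla$ is metric. Differentiating $B(e,Te')=0$ along $\bar\xi$ and using (3) gives
$$-h(\psi(\bar\xi)e,e')+h(e,\theta(\xi)e')=0,$$
so $\psi=\theta^*$. Since $\mathbb D$ commutes with $T$, (4) now says that $\mathbb D\Phi=\Phi\widehat D$ for $D=\nabla+\theta+\theta^*$. ∎

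### Lemma 3 (the curvature)

*Let $D$ be any connection on a Hermitian bundle $(E,h)$. Then $\widehat D^2=0$ on $E[t,t^{-1}]$ if and only if $(E,h,D)$ is harmonic.*

*Proof.* Let $S$ be multiplication by $t^p$ on $(p,q)$-forms with values in $E[t,t^{-1}]$. Conjugation by $S$ multiplies $\partial$ and $\theta$ by $t$, and fixes $\bar\partial$ and $\theta^*$. So $S\widehat DS^{-1}=D''+tD'$. Since $D=D'+D''$, squaring gives
$$S\widehat D^2S^{-1}=tD^2+(1-t)\big((D'')^2-t(D')^2\big).\tag{5}$$
If this polynomial in $t$ vanishes, its values at $0$ and $1$ give $(D'')^2=0$ and $D^2=0$.

Conversely, the type components $\partial^2$, $\partial\theta^*$, $\theta^*\wedge\theta^*$ of $(D')^2$ are, up to sign, the adjoints of the type components $\bar\partial^2$, $\bar\partial\theta$, $\theta\wedge\theta$ of $(D'')^2$, because $\nabla$ is metric. So for a harmonic bundle all three squares on the right of (5) vanish. ∎

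### Proof of the Theorem

Part (a) follows from the three lemmas, since $\Phi\widehat D^2=\mathbb D^2\Phi=0$ and $\Phi$ is injective.

*The functor $F$.* Let $(E,h,D)$ be harmonic. A local unitary frame identifies $L^2(S^1,E)$ with a constant loop Hodge structure, which has the Weil operator $t^ne\mapsto(-1)^nt^ne$. In this frame
$$\widehat D=d+A+t^{-1}\theta+t\theta^*,\qquad A^*=-A .$$
The connection form takes values in bounded operators that commute with $t$. It is skew for $B$, because the $B$-adjoint of $t$ is $-t^{-1}$. So $T$ and $B$ are parallel. Condition (1) is visible from the formula, and the curvature vanishes by Lemma 3 and density. Thus $F(E,h,D)$ is a regular variation. On morphisms, $F$ acts coefficient by coefficient.

*The functor $G$.* By Lemma 1, the formula $E=W\cap(TW)^\perp$ also holds inside $K^{\rm fin}$. So a morphism $\varphi$ of variations, in either sense, preserves $E$, $h$ and the decomposition (4). Put $G(\varphi)=\varphi|_E$. The uniqueness in Lemma 2 gives $GF=\mathrm{id}$. Since $\varphi(T^ne)=T^n\varphi(e)$, the map $\Phi$ is natural in $K$. By (a), it is a natural isomorphism $FG\cong\mathrm{id}$ on finite vectors. This proves (c).

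*Completion.* If $K$ is regular, Lemma 1 extends $\Phi$ to a fibrewise isomorphism $FG(K)\to K$. It is constant in a local trivialization of $(K,B,T,W)$, so it is a smooth bundle isomorphism. It identifies the two connections, because their difference is a form with values in bounded operators that vanishes on the dense subbundle $K^{\rm fin}$. Naturality also extends by density. Finally, an isomorphism transports Weil operators, so every variation isomorphic to some $F(E,h,D)$ is regular. This proves (b). ∎

## 3. The correction is necessary

This section is not used in the proof above.

**Proposition.** *There are uncountably many pairwise non-isomorphic loop Hodge structures with $\dim E=1$.*

*Proof.* Let $K=L^2(S^1)$, let $W=H^2$ be the Hardy space, and let
$$B(f,g)=\int_{S^1}f(\lambda)\,\overline{g(-\lambda)}\,d\nu(\lambda)=\sum_n(-1)^nf_n\overline{g_n},$$
where $\nu$ is the Haar probability measure. Both $K$ and $W$ are Krein spaces. For $0\le a<\tfrac12$, let $T_a$ be multiplication by
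$$m_a(\lambda)=\frac{\lambda+a}{1-a\lambda}.$$
We check the axioms.

1. The operator $T_a$ is bounded and invertible. It reverses the sign of $B$, since on $S^1$
$$m_a(\lambda)\,\overline{m_a(-\lambda)}=\frac{\lambda+a}{1-a\lambda}\cdot\frac{a\lambda-1}{\lambda+a}=-1 .$$

2. Multiplication by $1-a\lambda$ is invertible on $H^2$, so $T_a^nW=(\lambda+a)^nH^2$ for all $n\in\mathbb Z$. For $n\ge0$, this is the space of functions in $H^2$ that vanish to order at least $n$ at $-a$. Hence $T_aW\subset W$ and $\bigcap_nT_a^nW=0$.

3. The closure $M$ of $\bigcup_nT_a^nW$ contains $H^2$ and is stable under multiplication by $(\lambda+a)^{-1}$. Since $a<1-a\le|\lambda+a|$ on $S^1$, the series
$$\lambda^{-1}=\sum_{k\ge0}a^k(\lambda+a)^{-k-1}$$
converges uniformly there. So $M$ is stable under multiplication by $\lambda^{-1}$, and $M=K$.

4. Put $g=(1-a\lambda)^{-1}=\sum_{n\ge0}a^n\lambda^n$. For $f\in H^2$ we have $B(f,g)=f(-a)$. Thus $T_aW=W\cap g^\perp$, and $B(g,g)=(1+a^2)^{-1}>0$. Since $B$ is nondegenerate on $W$, it follows that $E=\mathbb Cg$, a positive line.

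So $(K,B,T_a,W)$ is a loop Hodge structure. The spectrum of $T_a$ is $m_a(S^1)$, so its spectral radius is
$$\max_{S^1}|m_a|=\frac{1+a}{1-a}.$$
This number is an isomorphism invariant, and it determines $a$. ∎

The shift of a standard model has spectral radius $1$. So for $a>0$ and any nonempty $X$, the constant variation with fibre $(K,B,T_a,W)$ is not isomorphic to any $F(E,h,D)$. When $X$ is a point, harmonic bundles have only countably many isomorphism classes. In that case no functor at all is an equivalence between the two categories as literally defined in [D].

The step that fails in [D, Proposition 1.6] is the inference from $\bigcap_nT^nW=0$ that $W$ is the *Hilbert* sum of the spaces $T^nE$, $n\ge0$. These spaces are $B$-orthogonal and have dense span in $W$, but the norm $\big(\sum|e_n|^2\big)^{1/2}$ need not define its topology. Applications that start from a harmonic bundle, such as the use of the period map in [ZZZ], involve only regular variations, so the example does not affect them.
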